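\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\Sp}{\mathcal S_p}

\begin{document}
\title[Hyperbolic components on Milnor's curves]{The optimal modulus of continuity for hyperbolic components on Milnor's curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sp$ be the curve of cubic polynomials with a marked critical point of period $p$. Wang proved that its bounded hyperbolic components are Jordan disks. We show that their Riemann maps have modulus of continuity $O(1/\log(1/\delta))$, and that this order is attained for every $p\ge2$. The Riemann map is H\"older continuous exactly for the components of capture or disjoint type.
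\end{abstract}
\maketitle

\section{Main Theorem}

Write $f_\lambda(z)=z^3-3c^2z+\tau$ for $\lambda=(c,\tau)\in\mathbb C^2$. Milnor's curve $\Sp$ is the smooth affine curve on which the critical point $c$ has exact period $p$. Milnor \cite{M} divided its bounded hyperbolic components into four types: adjacent (A), bitransitive (B), capture (C) and disjoint (D).

Faught \cite{F} and Roesch \cite{R} showed that these components are Jordan disks when $p=1$, and Wang \cite{W} showed it for all $p$. Later work treats parabolic slices \cite{Z}, the topology and dimension of the boundaries of capture components \cite{CWY}, and the boundaries of hyperbolic components in the full space of polynomials \cite{GWW}.

By Wang's theorem, a conformal isomorphism $\psi:\mathbb D\to\HH$ onto a bounded hyperbolic component extends to a homeomorphism of the closures. In particular
$$\varpi_\HH(\delta)=\sup\{|\psi(x)-\psi(y)|;\ x,y\in\overline{\mathbb D},\ |x-y|\le\delta\}$$
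tends to $0$ with $\delta$. The proof in \cite{W} goes through combinatorial rigidity and gives no rate. We find the best rate that is valid for all components.

\begin{thm}\label{main}
Let $p\ge1$ and let $\HH$ be a bounded hyperbolic component on $\Sp$. There is $C=C(\HH)$ such that for $0<\delta<1/2$:

1. $\varpi_\HH(\delta)\le C/\log(1/\delta)$.

2. For each $p\ge2$, some $\HH$ satisfies $\varpi_\HH(\delta)\ge C^{-1}/\log(1/\delta)$.

3. If $\HH$ has Type C or D, then $\psi$ is H\"older continuous. If $\HH$ has Type A or B, then $\varpi_\HH(\delta)\ge C^{-1}/\log^2(1/\delta)$.
\end{thm}

The lower bound in part 2 holds for every Type-A or B component with a boundary map that has a parabolic cycle of multiplier $\neq1$. For the other components of these types, such as the principal component of $\mathcal S_1$, we do not determine the exact order. It lies between those in parts 1 and 3.

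The lower bounds come from cusps, as in one-dimensional Teichm\"uller spaces \cite{Mi}. The upper bound says that a parapuzzle piece of depth $n$ meets $\partial\HH$ in a set of diameter $O(1/n)$. We use Wang's puzzles and Wang's theorem, the linear growth of moduli due to Lyubich \cite{L1} and Graczyk--\'Swi\c atek \cite{GS}, and Levin's transversality theorem \cite{Le}. Moduli are transferred to the parameter plane in the spirit of \cite{L2}. These tools measure a piece by its level in the principal nest. Our task is to measure it by its depth, which can be arbitrarily larger.

Section 2 recalls the known facts, and Section 3 sets up a local parapuzzle. Section 4 treats central cascades. The attracting basin may spiral many times around a small Julia set. We bound this spiraling, and deduce that a cascade of length $N$ shrinks the parameter piece by about $N^{-2}$ and delays later orbits by about $N^2$. Section 5 shows that such delays are the only way in which the critical orbit can spend time without shrinking the piece. Section 6 treats Types A and B, and Section 7 the remaining types.

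\section{Hyperbolic components}

Let $\omega=-c$ be the free critical point and $v=f(\omega)$. Let $U_0,\dots,U_{p-1}$ be the Fatou components containing the cycle of $c$. We call them the \emph{basins}, and $\A$ is their union. They are Jordan disks \cite{RY}. Two of them can touch only at the landing point of their internal rays of angle $0$ \cite[\S3]{W}.

On a component of Type A or B, $\omega$ lies in a basin $U$, and we let $\Phi(\lambda)$ be its B\"ottcher coordinate. On a component of Type C, $\omega\notin\A$, some first iterate $f^l(\omega)$ lies in a basin $U$, and $\Phi(\lambda)$ is the B\"ottcher coordinate of that iterate. On a component of Type D, $\Phi(\lambda)$ is the multiplier of the second attracting cycle.

\begin{thm}[Milnor, Wang; {\cite[Theorems 1.1, 2.1 and Proposition 6.4]{W}}]\label{wang}
Each $\HH$ is a Jordan disk. One can choose $\psi$ so that $\Phi(\psi(w))=w^\nu$, where $\nu=2,3,1,1$ for Types A, B, C, D. Let $\HH$ have Type A or B and let $\lambda=\psi(e^{2\pi is})$. The internal ray of angle $\nu s$ in $U$ lands at a parabolic point if $f_\lambda$ has one, and at $\omega$ otherwise.
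\end{thm}

\begin{lem}\label{levin}
Let $f_{\lambda_0}$ have a parabolic cycle, fixed by $f_{\lambda_0}^k$ with multiplier $1$. For $\lambda\in\Sp$ near $\lambda_0$, let $\rho$ be the multiplier of a fixed point of $f_\lambda^k$ near this cycle. Then $\lambda$ is one of finitely many holomorphic functions of $\rho$ near $\rho=1$. Moreover $|\rho-1|\asymp|\lambda-\lambda_0|^{1/2}$ if the cycle itself has multiplier $1$, and $|\rho-1|\asymp|\lambda-\lambda_0|$ otherwise.
\end{lem}

\begin{proof}
There is one cycle of petals, since there is one free critical point. By \cite[Theorem 2]{Le}, the multiplier of the superattracting cycle and that of the parabolic cycle are local coordinates on the space of cubics. If the second one is $1$, it is to be replaced by $(\rho^+-1)^2+(\rho^--1)^2$, where $\rho^\pm$ are the multipliers of the two nearby cycles. So the second function is a local coordinate on $\Sp$. The remaining multipliers are handled by noting that $\sum1/(\rho-1)$, taken over the fixed points near one parabolic point, stays bounded.
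\end{proof}

The sum of $1/(\rho-1)$ over all fixed points is $0$ for a polynomial. It is bounded for small perturbations of a polynomial-like map. If all fixed points are repelling or superattracting, each term has real part at least $-1$. Hence each term satisfies
\begin{equation}\label{index}
\big|\operatorname{Re}(\rho-1)^{-1}\big|\le C.
\end{equation}

We normalize $\md\{1<|z|<R\}=\log R$, and write $\md(Y\setminus Z)$ for $\md(Y\setminus\overline Z)$. A degenerate annulus has modulus $0$. Holomorphic motions are extended to the plane by S\l odkowski's theorem. A \emph{leaf} of a motion $h$ is a function $\lambda\mapsto h_\lambda(z)$. If $u$ is holomorphic, then $\lambda\mapsto h_\lambda^{-1}(u(\lambda))$ is locally quasiregular, with dilatation at most that of $h_\lambda$ \cite[Ch.~IV]{DH2}.

\section{Puzzles and parapuzzles}

Fix $\lambda_0$ on the boundary of a component of Type A or B, and a small coordinate disk $\Delta\subset\Sp$ around it. The positive constants $C,\e$ depend only on $\lambda_0$ and may change from line to line. The base parameter $\lambda_*$ is always close to $\lambda_0$.

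\subsection{Puzzles}
Let $E_0$ be the closed forward invariant set made of the exterior of an equipotential, a B\"ottcher disk in each basin, one or two cycles of internal rays, the set $\Pi$ of their landing points, and the external rays landing on $\Pi$. Put $E_n=f^{-n}(E_0)$. The components of $\mathbb C\setminus E_n$ are the \emph{pieces of depth} $n$. The one containing $z$ is $P_n(z)$, and $P_n=P_n(\omega)$. By \cite[Theorems 4.2, 5.1, 5.2 and Proposition 6.3]{W}, the rays can be chosen with angles in $\frac17\mathbb Z\setminus\mathbb Z$ so that, at $\lambda_0$:
\begin{itemize}
\item $\Pi$ is repelling, the orbit of $\omega$ avoids $E_0$, the pieces are Jordan disks, and $P_{n+p}\Subset P_n$ for some $n$.
\item If $\lambda_0$ is not parabolic, then $\bigcap\overline{P_n}=\{\omega\}$, and no other parameter is qc-combinatorially equivalent to $\lambda_0$.
\item If $\lambda_0$ is parabolic, then $f^{t_0}(P_{n+t_0})=P_n$ for some minimal $t_0\ge1$ and all $n$.
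\end{itemize}
The pieces touching $\Pi$ are eventually noncritical, so they shrink to points by the usual thickening argument. Fix $k_*\ge p$ so that those of depth $k_*$ lie in small linearizing neighborhoods of $\Pi$. Every other piece of depth $k_*$ is compactly contained in a piece of depth $0$.

Suppose $\omega\notin\A$. Each internal ray of $E_n$ is continued by an external ray. So a piece of depth $n$ meets a basin in at most one \emph{sector}. In logarithmic B\"ottcher coordinates this is a rectangle with both sides comparable to $2^{-n/p}$. We call its equipotential side the \emph{top}. The map $f$ sends sectors homeomorphically onto sectors.

\subsection{Parapuzzles}
Over a neighborhood of $\overline\Delta$ the set $E_0$ has an equivariant holomorphic motion, conformal on its interior. Let $D_n$ be the component containing $\lambda_*$ of $\{\lambda\in\Delta;\ \omega\notin E_n\}$. It is simply connected, by the maximum principle for $h_\lambda^{-1}(f^n_\lambda(\omega))$. By successive lifting, $E_n$ moves over $D_n$. We use the same symbol for a piece and for its continuation.

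\begin{lem}\label{unique}
Let $y_0,\dots,y_r$ be holomorphic on $D_a$, with $f(y_k)=y_{k+1}$ and $y_k\notin P_a$. Suppose that $y_r$ is a leaf of $E_a$ in the basin of infinity. Then $v=y_0$ has at most one solution in $D_a$. When $y_r$ varies in an arc of such leaves, the solution is simple with countably many exceptions.
\end{lem}

\begin{proof}
Given two solutions, the motion of $E_a\cup\{y_k\}$ provides a quasiconformal map $\phi_0$ between the dynamical planes that matches the critical values. Lift it piece by piece to a map $\phi_1$ that agrees with $\phi_0$ on $E_a$. Since no $y_k$ lies in the critical piece, $\phi_1$ also matches the $y_k$. So the lifting can be repeated, with constant dilatation. The limit is a conjugacy, conformal on the Fatou set and tangent to the identity at infinity. Both maps are hyperbolic, so it is the identity. Finally, a multiple solution is a critical point of the B\"ottcher coordinate of some iterate of $v$, and there are only countably many of these.
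\end{proof}

Call $(a,b)$, with $a\le b$, a \emph{window} if $P_b$ is defined at $\lambda_*$ and $f^k(\omega)\notin P_a$ for $0<k<b-a$. Put $Q_k=f^k(P_b)$. For $0<k<b-a$, the piece $Q_k$ is a pullback of the depth $a$ piece $Q_{b-a}$ through noncritical pieces of depth $a$. So these $\overline{Q_k}$ move holomorphically over all of $D_a$. Define
$$m(a,b)=\inf_{\lambda\in D_a}\md\big(f(P_a)\setminus Q_1\big).$$

\begin{lem}\label{transfer}
If $D_a\Subset\Delta$ and $m=m(a,b)$ exceeds an absolute constant, then
$\diam D_b\le Ce^{-m}\dist(\lambda_*,\partial D_a)$.
\end{lem}

\begin{proof}
As $\lambda\to\partial D_a$, the point $v$ approaches $\partial f(P_a)$, while $\diam Q_1$ stays bounded below. So near $\partial D_a$ we have $\dist(v,Q_1)\ge\e e^m\diam Q_1$. By Rouch\'e's theorem, $v-x$ has the same number of zeros for all leaves $x$ of $\overline{Q_1}$. Taking $x$ on the outer equipotential and using Lemma \ref{unique}, we see that this number is $1$.

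For distinct $\lambda_1,\lambda_2\in D_b$, let $x_i$ be the leaf of $Q_1$ through $v(\lambda_i)$. The function $u=(v-x_1)/(x_2-x_1)$ has one zero, and $|u|\ge\e e^m$ near $\partial D_a$. So it has an inverse on the disk of radius $\e e^m$, which sends $0,1$ to $\lambda_1,\lambda_2$. The Schwarz lemma and Koebe's theorem finish the proof.
\end{proof}

\subsection{Principal nest}
Call $\lambda_*=\psi(e^{2\pi is})$ \emph{generic} if $\nu s$ has a dense orbit under doubling. Then the orbit of $\omega$ stays in $\partial\A$, avoids $E_0$, and returns to every $P_n$. Until Section 7 we assume that $\lambda_*$ is generic.

Given a critical piece $Y_j$, let $g_j=f^{t_j}:Z_j\to Y_j$ be the branch of the first return map with $\omega\in Z_j$. It has degree $2$. Let $d_j$ be the depth of $Z_j$ and put $\ell_j=\log(d_j+2)$. Let $N_j\ge1$ be minimal with $g_j^{N_j}(\omega)\notin Z_j$. It is finite, since otherwise $\nu s$ would be periodic. When $j$ is understood, write $V_k=g_j^{-k}(Y_j)$. These sets are critical pieces for $k\le N_j$, and we put $Y_{j+1}=V_{N_j}$.

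Let $a_j$ be the least depth for which $P_{a_j}\subset Y_{j+1}$ and $g_j^{N_j}(P_{a_j})\cap Z_j=\emptyset$. Then
$$N_jt_j\le a_j\le d_j+N_jt_j\le2N_jd_j,$$
and $(a_j,b)$ is a window for $a_j\le b\le d_{j+1}$. Put $m_j=m(a_j,d_{j+1})$. A return domain to $Y_{j+1}$ is \emph{immediate} if its return time is $t_j$. Such a domain is not central. The nest starts as follows.

\emph{Parabolic $\lambda_0$.} Take $Y_0=P_n$ with $P_{n+p}\Subset P_n$ and $n$ large. Then $g_0=f^{t_0}$, and at $\lambda_0$ all deeper critical pieces meet the same basins as $Y_0$. The map $g_0$ has a quadratic-like restriction around the compact set $\bigcap P_k$. Fix $Y_*=V_{k_0}$ of depth at least $k_*$, compactly contained in the domain of this restriction. Shrink $\Delta$ so that $E_k$ moves over $\Delta$ for a large fixed $k$. Note that $N_0\to\infty$ as $\lambda_*\to\lambda_0$. Proposition \ref{cusp} will show that $D_{a_0}\Subset\Delta$.

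\emph{Non-parabolic $\lambda_0$.} Fix $k\ge k_*$, and shrink $\Delta$ so that $E_k$ moves over it. The critical orbit of $f_{\lambda_0}$ cannot stay near $\Pi$ forever. So $f^n(P_{n+k})\Subset f^n(P_n)$ for infinitely many $n$. For these $n$, the parapuzzle pieces of $\lambda_0$ satisfy $\overline{D_{n+k}}\cap\Delta\subset D_n$. By rigidity their intersection is $\{\lambda_0\}$, so $D_n\Subset\Delta$ for large $n$.

Choose such an $n$ so large that $P_n$ meets only one basin and $f^r(\omega)\notin P_n$ for $0<r\le k$. Put $Y_0=P_n$, $Y_*=Y_1=P_{n+k}$, $a_0=d_0=n+k$ and $N_0=1$. In this case there is no map $g_0$, and no return domain to $Y_1$ is immediate.

In both cases $\md(Y_0\setminus Y_1)\ge\md(Y_0\setminus Y_*)\ge\e$ on $D_{a_0}$.

\begin{thm}[{\cite[Theorem III]{L1}, \cite[Theorem 1.2]{GS}; see also \cite{CDKS}}]\label{growth}
Consider a box mapping onto a disk $Y$. Its domains are compactly contained in $Y$ and have disjoint closures, the central branch $Z\to Y$ has degree $2$, and the other branches are conformal. If $\md(Y\setminus Z)\ge\mu$, then the annulus of the principal nest that follows the $j$-th noncentral return has modulus at least $B(\mu)j$, where $B(\mu)>0$.
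\end{thm}

\begin{lem}\label{nest}
Statements 1--3 hold for all parameters in $D_{a_j}$.

1. Let an orbit segment end in $Y_j$ and avoid $Y_{j+1}$ before its end. Suppose that its last earlier visit to $Y_j$, if any, is not in $Z_j$. Then $Y_j$ pulls back univalently along it.

2. Every first landing map $L\to Y_{j+1}$ extends to a conformal map $\hat L\to Y_j$. If $L\subset V_k\setminus V_{k+1}$ with $k<N_j$, the same is true of $\hat L$.

3. A non-immediate return domain $J$ to $Y_{j+1}$ satisfies $\md(Y_{j+1}\setminus J)\ge\frac12\md(Y_j\setminus Y_{j+1})$.

4. For $j\ge1$, we have $\md(Y_j\setminus Z_j)\ge\e j$ on $D_{d_j}$, and $m_j\ge\e j$.

5. For $j\ge1$, the piece $Z_j$ meets only one basin at $\lambda_*$.

\noindent When $g_0$ is not defined, the assertions about $Z_0$ and its $V_k$ are omitted.
\end{lem}

\begin{proof}
A noncentral branch pulls $Y_j$ back into $V_0\setminus V_1$. The map $g_j$ pulls a piece in $V_k\setminus V_{k+1}$ back into $V_{k+1}\setminus V_{k+2}$, which misses $\omega$ if $k+1<N_j$. This gives 1. It also gives 2, because $g_j^{-1}(Y_{j+1})\subset Y_{j+1}$. Applying 2 to $L=g_j(J)$ gives 3. In the non-parabolic case with $j=0$, a pullback of $Y_0$ that meets $Y_1$ takes more than $k$ steps, so it lies in $Y_1$. This gives 2 and 3 there.

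By 3, the first assertion of 4 holds for $j=1,2$. For larger $j$, apply Theorem \ref{growth} to the first return map to $Y_2$. The extension domain of the landing domain $f(Z_{j+1})$ lies in $f(P_{a_j})$ by 2, so $m_j\ge\e j$.

For 5, only the parabolic case needs a proof. If $Z_1$ met two basins $U,U'$, so would the piece $g_0^{N_0}(Z_1)\subset Y_0\setminus Z_0$. By the choice of $Y_0$, so would $Z_0$. These two pieces have disjoint sectors in $U$, so they are separated by rays attached to $U$. But $U'$ meets none of these rays.
\end{proof}

\section{Central cascades}

Fix a level $j$ at which $g_j$ is defined, and drop the index $j$ from $g,t,N,\ell$. Put $q=1$ if $j\ge1$, and $q=p$ if $j=0$. Let $\lambda\in D_{d_{j+1}}$, and assume for now that $N$ exceeds a fixed constant.

By the straightening theorem \cite{DH2}, a $K$-quasiconformal map $\phi$ conjugates $g$ near $\overline{V_{k_0}}$ to $z^2+\xi$. Here $k_0=1$ if $j\ge1$, and $K$ is uniform by Lemma \ref{nest}(4). The parameter $\xi$ lies outside the Mandelbrot set $\mathcal M$. Let $G$ be the Green function of $z^2+\xi$, composed with $\phi$. The logarithm of the B\"ottcher map gives a $K$-quasiconformal embedding
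$$\zeta:V_{k_0}\setminus\overline{V_N}\to\mathbb C/2\pi i\mathbb Z,\qquad\operatorname{Re}\zeta=G,\qquad\zeta\circ g=2\zeta.$$
Put $\zeta_*=\zeta(g(\omega))$. Then $e^{\zeta_*}$ is the Douady--Hubbard coordinate of $\xi$. Distances between values of $\zeta$ are measured in the hyperbolic metric of the right half-plane.

\begin{lem}[Bounded spiraling]\label{twist}
For $k\ge k_1:=k_0+q$,
\begin{equation}\label{pot}
\e2^{-k}\le G\le Ct2^{-k}\quad\text{on }V_k\setminus V_{k+1}.
\end{equation}
There is an angle $\theta$ with $2^q\theta\equiv\theta$ such that $\zeta_*$ is within distance $C\ell$ of $2\pi i\theta+2^{-N}$.
\end{lem}

\begin{proof}
At $\lambda_*$, let $U$ be the basin with $g(\omega)\in\partial U$. Then $g^q(U)=U$, by Lemma \ref{nest}(5) if $j\ge1$. Let $\Sigma$ be the part of the sector $U\cap V_{k_0}$ between its top and the equipotential of depth $d_{j+1}$. This rectangle lies in $E_{d_{j+1}}$, so it moves conformally over $D_{d_{j+1}}$. Let $k_0\le k$ and $k+q\le k'<N$. In logarithmic B\"ottcher coordinates, join corresponding points of the tops of $U\cap V_k$ and $U\cap V_{k'}$ by segments. This curve family lies in $\Sigma$ and has extremal length at most $C(k'-k)t$.

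Let $R=\sup_{V_{k_1}}|\phi|$. The annuli $V_{k_0}\setminus V_{k_1}$ and $V_{k_1+1}\setminus V_{k_1+1+q}$ have moduli at least $\e$. The second gives $G\ge\e$ outside $V_{k_1+1}$. The first shows that $\phi(V_{k_0})$ contains the disk $|z|<\e R$, while $\phi(V_{k_1+1})$ lies in the disk $|z|\le\sqrt{2R}$. Our curve family then gives $\log R\le Ct$. This proves \eqref{pot}. If $N\le C\ell$, the second assertion follows with $\theta=0$. So assume $N>C\ell$.

The set $\Sigma'=\Sigma\setminus\overline{V_N}$ is simply connected, and $g^q$ maps the connected set $\Sigma'\cap V_{k_1}$ into it. So, for a suitable $\theta$ with $2^q\theta\equiv\theta$, a branch $w$ of $\zeta-2\pi i\theta$ on $\Sigma'$ satisfies $w\circ g^q=2^qw$.

Fix a constant $x_*>0$ with $\{G\le x_*\}\subset V_{k_1}$. By \eqref{pot} there are $k<k'\le C\ell$ and $x'>0$ such that $G<x'$ on $\overline{V_{k'}}$, and $x'<G<x_*$ on the connected set $F=\Sigma\cap(V_k\setminus V_{k+2q})$. Each segment from the top of $V_{k_1}$ to the top of $V_{k'}$ crosses the cylinder $x'\le\operatorname{Re}\zeta\le x_*$, which has bounded area. Hence some crossing subarc $\alpha\subset\Sigma'$ has $w(\alpha)$ of Euclidean length at most $C\sqrt{\ell t}$.

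Since $\zeta$ is injective, $w(F)$ misses $w(\alpha)+2\pi in$ for all $n\ne0$. So $\operatorname{Im}w$ varies by at most $C\sqrt{\ell t}$ on $F$. But $F$ contains a point together with its image under $g^q$. Therefore $|\operatorname{Im}w|\le C\sqrt{\ell t}$ on $F$. Every point of $\Sigma'\cap V_k$ has a $g^q$-iterate in $F$, so
\begin{equation}\label{slope}
|\operatorname{Im}w|\le e^{C\ell}\operatorname{Re}w\quad\text{on }\Sigma'\cap V_k.
\end{equation}
Finally, $g(\omega)$ lies in the landing domain $g(Z_{j+1})\subset V_{N-1}\setminus V_N$, which meets $\Sigma'$. By Lemma \ref{nest}(2), the $\zeta$-image of this domain has bounded hyperbolic diameter. Now use \eqref{pot} and \eqref{slope}.
\end{proof}

The next proof compares a map with a vector field, a familiar device near parabolic points (see \cite{BT}).

\begin{lem}\label{gate}
If $N\ge C\ell$, then $g^q$ has a fixed point whose multiplier satisfies $|\rho-1|\le C/N$. If $q=1$, both fixed points do.
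\end{lem}

\begin{proof}
A $K$-quasiconformal conjugacy moves a branch of $\log\rho$ by at most $\log K$ in the hyperbolic metric of the right half-plane. So it suffices to treat the $q$-th iterate $T$ of $z^2+\xi$. For $q=1$ the two multipliers add up to $2$, which gives the last assertion.

Let $\sigma(\xi)=\max|\rho-1|^{-1}$, over the fixed points of $T$. By \eqref{index}, $\sigma$ is Lipschitz for the hyperbolic metric of $\mathbb C\setminus\mathcal M$. By Lemma \ref{twist}, it suffices to prove that $N\le C+C\sigma$ when $\zeta_*=2\pi i\theta+2^{-N}$.

In that case $\xi$ is close to the landing point $\xi_0$ of the parameter ray of angle $\theta$. The fixed points of $T_{\xi_0}$ are repelling or have multiplier $1$ \cite{DH1}. Surround them by small disjoint round disks. Let $\gamma(s)$, for $0\le s\le N/q$, be the point of potential $2^{qs-N}$ on the dynamical ray of angle $\theta$. Then $\gamma(0)=\xi$, $T(\gamma(s))=\gamma(s+1)$, and both ends of $\gamma$ lie outside the disks.

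The map $\gamma$ extends to a bounded univalent map on a neighborhood of $[0,N/q]$ of fixed width. So $|\gamma'|\asymp|T(\gamma)-\gamma|$ and $\int|\gamma'|^2ds\le C$. Hence only boundedly many of the steps $\gamma[k,k+1]$ meet the complement of the disks. No step lies in a disk around a repelling point, since all earlier steps would then lie there too.

In a disk around a parabolic point, $|T'-1|$ is small. So $\int dz/(T(z)-z)$ is close to $1$ along each step in the disk. A maximal subarc of $\gamma$ in the disk is a crosscut, and by the residue theorem the integral along it has absolute value at most $C+C\sigma$. So the subarc has at most $C+C\sigma$ steps. Only boundedly many such subarcs contain a step, and the lemma follows.
\end{proof}

\begin{pro}\label{cusp}
1. Let $j\ge1$ and $N\ge C\ell$. Exactly one parameter $\lambda^j\in D_{d_j}$ gives $g$ a fixed point of multiplier $1$. It lies outside $D_{a_j}$, and within distance $CN^{-2}$ of $\lambda_*$ in the hyperbolic metric of $D_{d_j}$.

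2. Let $\lambda_0$ be parabolic. Then $D_{a_0}$ lies within distance $C/N_0$ of $\lambda_0$, and $\diam D_{d_1}\le CN_0^{-2}$.
\end{pro}

\begin{proof}
We begin with 2. For $j=0$ the straightening can be chosen continuously over $\Delta$. On $D_{a_0}$, the point $g^{N-k_1}(\omega)$ stays in one piece of bounded depth inside $V_{k_1}\setminus V_{k_1+1}$. Its coordinate is $2^{N-k_1-1}\zeta_*$. So $\zeta_*$ varies by a bounded hyperbolic distance over $D_{a_0}$, and Lemma \ref{gate} holds on all of $D_{a_0}$. The fixed point it provides must be near the parabolic cycle. Lemma \ref{levin} now gives $|\lambda-\lambda_0|\le C/N$. In particular $D_{a_0}\Subset\Delta$.

Let $P_b$ be the pullback of $Y_0$ by $f^{t_1}$. By Lemma \ref{nest}(2), we have $a_0\le b\le d_1$, and $f^{t_1-1}:f(P_b)\to Y_0$ is conformal. Let $h$ be a motion over $\Delta$ that carries $Y_0$ and $Y_*$. The map $\lambda\mapsto h_\lambda^{-1}(f^{t_1}(\omega))$ from $D_b$ to $Y_0$ is proper and uniformly quasiregular. It has degree $1$ by Lemma \ref{unique}, and it sends $D_{d_1}$ into $Y_*$. So $D_{d_1}$ has bounded hyperbolic diameter in $D_{a_0}$.

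On $D_{a_0}$ all cycles of $g$ are repelling. By \eqref{index}, $1/(\rho-1)$ varies by at most $C$ on $D_{d_1}$. So $\rho$ varies by at most $CN^{-2}$, and by Lemma \ref{levin} so does $\lambda$.

For 1, let $\rho_1,\rho_2$ be the multipliers of the fixed points of $g$. Near $\partial D_{d_j}$ we have $g(\omega)\notin\overline{Z_j}$, so $|\rho_i|\ge1+\e$ by Lemma \ref{nest}(4) and the Schwarz lemma. Hence the number of zeros of $(\rho_1-s)(\rho_2-s)-w$ in $D_{d_j}$ is the same for all $s\in[0,1]$ and $|w|<\e^2$. For $s=w=0$ it is the number of zeros of $g(\omega)-\omega$. By the argument principle, this equals the number of zeros of $g(\omega)-x$ for a leaf $x$ of $\partial Z_j$. By Lemma \ref{unique} it is at most $1$.

By Lemma \ref{gate}, $(\rho_1-1)(\rho_2-1)$ has absolute value at most $CN^{-2}$ at $\lambda_*$. So the number of zeros is $1$, and this function has an inverse on $\{|w|<\e^2\}$. The Schwarz lemma gives the distance bound. Finally, $\lambda^j\notin D_{a_j}$ because $\omega$ escapes under $g$ on $D_{a_j}$.
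\end{proof}

\begin{lem}\label{delay}
Let $N\ge1$ be arbitrary. There is an integer $M\le N+C\ell$ with the following property for all $\lambda\in D_{d_{j+1}}$ and $k\ge0$. If $\Omega'\subset\Omega$ are components of $V_{k+M}$ and $V_k$, then $\md(\Omega\setminus\Omega')\ge\e/(N\ell)$.
\end{lem}

\begin{proof}
For bounded $N$ this is clear, since $g^k$ has degree at most $2^N$ on $\Omega$. Otherwise write $2^n\zeta_*=x_n+iy_n$. For $y\in\mathbb R/2\pi\mathbb Z$ define the $1$-Lipschitz function
$$\beta(y)=\min\Big\{x_*,\ \min_{n\ge0}\big(x_n+|y-y_n|\big)\Big\}.$$
At most $N+C$ indices have $x_n<x_*$. By Lemma \ref{twist}, $y_n$ is within $e^{C\ell}x_n$ of the finite set $O=\{2\pi2^r\theta\}$. The points where the $n$-th term is minimal and $|y-y_n|\le2e^{C\ell}x_n$ contribute at most $C\ell$ to $\int dy/\beta$. At all remaining points $\beta\ge\e\min\{x_*,x_0+\dist(y,O)\}$, and these contribute at most $CN$. So $\int dy/\beta\le CN\ell$.

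Let $u$ be $0$ where $G\le\beta/2$, be $1$ where $G\ge\beta$, and be $2G/\beta-1$ in between. Here $\beta$ is evaluated at the external argument. This makes sense, because either $\beta$ is constant or $\beta/2\ge G(\omega)$. The Dirichlet integral of $u$ is at most $CN\ell$. By \eqref{pot}, $u=0$ on $V_M$ for some $M\le N+C\ell$.

The component of $\{u<1\}$ containing $g^k(\Omega')$ is a disk in $Y_j$. It surrounds $g^k(\Omega')$ with modulus at least $\e/(N\ell)$. It contains no point $g^n(\omega)$ with $n\ge1$, so it pulls back univalently into $\Omega$.
\end{proof}

\section{Moduli via puzzles}

Consider a window $(a,b)$ with $a=a_j\le b\le d_{j+1}$. Put $m=m(a,b)$ and $z_k=f^k(\omega)$. We look at the times $0<k<b-a$. They contain no visit to $Y_{j+1}$. A piece of depth at least $a$ around $Q_k$ pulls back univalently to time $1$. The pieces around $Q_k$ continue over $D_a$, and the bounds on moduli below hold on all of $D_a$.

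A \emph{stay} is a maximal interval of times $k$ at which $P_{k_*}(z_k)$ touches $\Pi$. A \emph{run of level} $i$ is a maximal sequence of times $k,k+t_i,\dots,k+(r-1)t_i$ at which the orbit is in $Z_i$. Its length is $rt_i$. Runs of level $j$ have length at most $a$. Let $X$ be the greatest length of a stay or of a run of level less than $j$.

\begin{lem}\label{blocks}
$b\le C(j+1)(m+1)(a+X)$.
\end{lem}

\begin{proof}
Cut the time interval into blocks of length $\Lambda=2(a+X)$. The \emph{rank} of a block is the largest $i\ge1$ such that it contains a visit to $Y_i$, or $0$ if there is none. Ranks are at most $j$. So in any group of $6(j+1)$ consecutive blocks, either the rank increases from one block to the next, or six consecutive blocks have equal rank.

In each group we find a time $k>a$ and an annulus around $Q_k$ of modulus at least $\e$. It will be bounded by pieces of depth at most $C\Lambda$, and its outer piece will pull back $a$ steps with bounded degree.

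\emph{Case 1. The rank increases to $i$.} Let $k$ be the first visit to $Y_i$ in the second of the two blocks. Take $Y_{i-1}\setminus Y_i$, and use Lemma \ref{nest}(2).

\emph{Case 2. Six blocks have rank $i\ge1$.} Start from a visit to $Y_i$ in the second block. Follow the orbit to its first visit to $Y_i\setminus Z_i$, and then to its next visit to $Y_i$. This happens by the fourth block. Continue as long as the returns are immediate. These returns belong to one run of level $i-1$. So by the fifth block we reach a time $k$ at which $z_k$ lies in a non-immediate return domain $J$. The next return occurs by the sixth block, and the previous visit to $Y_i$ was not in $Z_i$. Take $Y_i\setminus J$, and use Lemma \ref{nest}(1,3).

\emph{Case 3. Six blocks have rank $0$.} Suppose that the second or third block contains a visit to $Y_*$, so that $\lambda_0$ is parabolic. Let $k$ be the start of the level $0$ run containing this visit. Then $z_k\in Y_*$. Take $Y_0\setminus Y_*$, and use Lemma \ref{nest}(1). If there is no such visit, choose $k$ in the third block outside all stays, and take $P_0(z_k)\setminus P_{k_*}(z_k)$. Among the $a$ pullbacks, only those less deep than $Y_*$ can be critical.

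After $a$ steps the outer piece has depth at least $a$, so the further pullback is univalent. We get an annulus of modulus at least $\e$ around $Q_1$, between the depths $k-1$ and $k+C\Lambda$. Using every $C$-th group makes these annuli disjoint. Gr\"otzsch's inequality finishes the proof.
\end{proof}

\begin{lem}\label{stay}
Let $(a,b)$ be any window with $a\ge a_0$. If it contains a stay of length $X\ge Ca$, then $\diam D_b\le Ce^{-\e X}$.
\end{lem}

\begin{proof}
Let $k$ be the time just before the stay. Then $Q_k$ is within $Ce^{-\e X}$ of a point $x\in f^{-1}(\Pi)\setminus\Pi$. Let $B$ be the disk of radius $r=e^{-C_1a}$ around $x$. If $C_1$ is large, $B$ lies in a piece of depth $0$, and its first $a$ iterates stay near $\Pi$ and miss $B$. So the pullbacks of $B$ along an orbit segment of at most $a$ steps are pairwise disjoint. We take the constant in the statement much larger than $C_1$.

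If $k>a$, the annulus $B\setminus Q_k$ pulls back to time $1$ with degree at most $2$. So $m\ge\e X$, and Lemma \ref{transfer} applies.

Let $k\le a$. Put $u=f^k(\omega)-x$, and let $D'\subset D_k$ be the component of $\{|u|<r\}$ containing $D_b$. We claim that $D'\Subset\Delta$. This is clear if $k\ge a_0$. If $k<a_0$ and $X$ is large, then $\lambda_0$ is parabolic and $k\ge a_0-C$, since otherwise $z_{k+1}$ is far from $\Pi$. Then, for a fixed large $k'$, the point $g_0^{N_0-k'}(\omega)$ stays close to one leaf of $E_C$ over $D'$. So $\zeta_*$ varies by a bounded distance. As in Proposition \ref{cusp}(2), $D'$ lies within $C/N_0$ of $\lambda_0$. This proves the claim.

Thus $u:D'\to\{|u|<r\}$ is proper. For $\lambda\in D'$ the pullback of $B$ at time $0$ contains $\omega$. So the pullback $B_1$ at time $1$ maps conformally onto $B$. Take a leaf $x'$ close to $x$ on an external ray landing at $x$. Its preimage in $B_1$ is a leaf of $E_k$. By Lemma \ref{unique} and Rouch\'e's theorem, $u$ has degree $1$. Since $|u|\le Ce^{-\e X}$ on $D_b$, the Schwarz lemma gives $\diam D_b\le Ce^{-\e X}/r$.
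\end{proof}

\begin{lem}\label{run}
Suppose that the window contains a run of level $i<j$ and length $X\ge Ca$. Then $X\le C(m+1)N_i^2\ell_i^3t_i$. If $b=d_{j+1}$, then also $X\le Ce^mN_i\ell_i^2t_i$.
\end{lem}

\begin{proof}
We use the notation of Section 4 for the level $i$. Let the run start at time $k$, and let $X=rt$. Let $\Omega_s$ be the component of $V_s$ containing $z_k$. The piece $\Omega=\Omega_{\lceil r/2\rceil}$ has depth at least $a$, and $r/2\ge N$. We may assume that $r\ge CN\ell$. Lemma \ref{delay} gives
\begin{equation}\label{lin}
m\ge\md\big(\Omega\setminus\Omega_{\lceil3r/4\rceil}\big)\ge\e r/(N\ell)^2.
\end{equation}
This proves the first bound.

Let $b=d_{j+1}$. If the run was cut off at time $b-a$, extend it, so that $g^r(z_k)\in V_0\setminus V_1$. Then $g^r(Q_k)$ lies in a landing domain $L$ to $Y_{i+1}$. This is clear if the run ends before time $t_{j+1}$. Otherwise the run contains that time, and $g^r(Q_k)=g^N(Y_{j+1})\subset g^N(Z_{i+1})$.

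Let $L_s\subset\hat L_s$ be the pullbacks of $L\subset\hat L$ by $g^s$ along the run. The sets $\hat L_s\subset V_s\setminus V_{s+1}$ are disjoint. So at most one is critical, and $\md(\hat L_r\setminus L_r)\ge\e$.

At $\lambda_*$, the points $z_k$ and $g^p(z_k)$ lie on the boundary of the same basin. By induction on $s$, the set $V_s$ meets a basin in at most one sector. Hence $g^p(\Omega_{s+p})=\Omega_s$ for $s\le r-p$. So $g^p$ has an inverse branch $\Omega\to\Omega$. It sends $\hat L_s$ to $\hat L_{s+p}$ whenever $s\equiv r\pmod p$ and $3r/4\le s<r$. By the Schwarz lemma, $\hat L_r$ has the least hyperbolic area in $\Omega$ among these sets. There are at least $\e r$ of them, and they lie in $\Omega_{\lceil3r/4\rceil}$.

By \eqref{lin} and the Poincar\'e inequality $\int u^2dA\le4\int|\nabla u|^2$ of the hyperbolic plane, $\Omega_{\lceil3r/4\rceil}$ has area at most $C(N\ell)^2/r$. So $\hat L_r$ has area at most $C(N\ell/r)^2$. By the length--area inequality in $\hat L_r\setminus L_r$, the hyperbolic diameter of $L_r\supset Q_k$ is at most $CN\ell/r$. Therefore $e^m\ge\e r/(N\ell)$.
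\end{proof}

\begin{pro}\label{window}
Put $H=C(j+1)^2(m+1)^2$. One of the following holds.

(a) $\diam D_b\le Cb^{-2}$.

(b) $b\le HN_jd_j$.

(c) For some $i<j$ we have $b\le HN_i^2\ell_i^3d_i$. If $b=d_{j+1}$, the same $i$ also satisfies $b\le He^mN_i\ell_i^2d_i$.
\end{pro}

\begin{proof}
If $X\le\max\{Ca,\sqrt b\}$, Lemma \ref{blocks} gives (b). Otherwise, Lemma \ref{stay} gives (a) if $X$ is the length of a stay. Lemmas \ref{blocks} and \ref{run} give (c) if it is the length of a run.
\end{proof}

\section{Boundary regularity}

In this section $\HH$ has Type A or B.

\subsection{The upper bound}

\begin{thm}\label{rate}
If two generic parameters $\lambda_*,\lambda'$ near $\lambda_0$ lie in the same $D_n$, then $|\lambda_*-\lambda'|\le C/n$.
\end{thm}

\begin{proof}
For $b\le n$ put $s(b)=\max\{|\lambda_*-\lambda'|,\ \dist(\lambda_*,\partial D_b)\}$. This function is nonincreasing. Put $s_0=1$, and $s_j=s(d_j)$ for $j\ge1$. In the following we use only depths at most $n$. Lemma \ref{transfer} gives
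\begin{equation}\label{s1}
s(b)\le Ce^{-m(a_j,b)}s(a_j)\qquad(a_j\le b\le d_{j+1}).
\end{equation}
Proposition \ref{cusp}, applied to both parameters, gives
\begin{equation}\label{s2}
s(a_j)\le C\ell_j^2N_j^{-2}s_j\quad(j\ge1),\qquad s(a_0)\le C/N_0,\qquad s_1\le CN_0^{-2}.
\end{equation}
The first of these is trivial when $N_j<C\ell_j$. Therefore, for all $j\ge0$,
\begin{equation}\label{s3}
s_{j+1}\le C\ell_j^2N_j^{-2}s_j,\qquad s_{j+1}\le Ce^{-m_j}s_j\le Ce^{-\e j}s_j.
\end{equation}

\emph{Step 1: $s_J\le Ce^{-J}d_J^{-4/3}$.} By \eqref{s3} we have $s_J\le Ce^{-\e J^2}$, so it suffices to show that $s_J\le Cd_J^{-7/5}$. Put $\ell=\ell_J$. We may assume that $J\le C\sqrt\ell$ and that $m_j\le2\ell$ for $j<J$, since otherwise $s_J\le Cd_J^{-2}$. Write $\lesssim$ for an inequality up to a factor $C\ell^C$, and put $A_j=s_jd_j^{3/2}$.

Apply Proposition \ref{window} with $b=d_{j+1}$ and $j<J$. In case (a), $A_{j+1}\le C$. In case (b), \eqref{s3} gives $A_{j+1}\lesssim A_j$. In case (c),
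$$d_{j+1}^{3/2}\lesssim(N_i^2d_i)^{1/2}\cdot e^{m_j}N_id_i,\qquad s_{j+1}\lesssim e^{-m_j}s_{i+1}\lesssim e^{-m_j}N_i^{-2}s_i,$$
so $A_{j+1}\lesssim A_i$. By induction,
$$A_J\le(C\ell^C)^{J+1}=e^{O(\sqrt\ell\log\ell)}\le Cd_J^{1/10}.$$

\emph{Step 2: the last level.} Choose $j$ with $d_j\le n<d_{j+1}$.

Suppose first that $n<a_j$. If $n\le C\ell_jd_j$, Step 1 suffices. Otherwise, for both parameters, the cascade of level $j$ has length at least $n/(2d_j)\ge C\ell_j$. By Proposition \ref{cusp}, $|\lambda_*-\lambda'|$ is at most $Cs_j(d_j/n)^2\le C/n$ if $j\ge1$, and at most $C/n$ if $j=0$.

Suppose now that $n\ge a_j$, and put $m=m(a_j,n)$. By \eqref{s3}, $s_j\le Ce^{i-j}s_{i+1}$ for $i<j$. So \eqref{s2}, \eqref{s3} and Step 1 give
$$s(a_j)N_jd_j\le Ce^{-j},\qquad s(a_j)N_i^2\ell_i^3d_i\le Ce^{-j}\quad(i<j).$$
Apply Proposition \ref{window} with $b=n$. Case (a) is immediate. In cases (b) and (c), \eqref{s1} gives
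$n\,s(n)\le C(j+1)^2(m+1)^2e^{-j-m}\le C$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}(1) for Types A and B.}
Consider the points $e^{2\pi is}$ for which $\nu s$ is the angle of an internal ray of $E_n$ in $U$. They cut the circle into open arcs of length comparable to $2^{-n/p}$. By Theorem \ref{wang}, $\omega\notin E_n$ on the $\psi$-image of each arc. Near $\lambda_0$, such an image therefore lies in one parapuzzle piece of depth $n$. Generic parameters are dense in it, so its diameter is at most $C/n$ by Theorem \ref{rate}. Since $\partial\HH$ is compact, $\psi$ has modulus of continuity $C/\log(1/\delta)$ on the circle. The Poisson formula gives the same bound on $\overline{\mathbb D}$.\qed

\subsection{The lower bounds}
Let $\lambda_0=\psi(w_0)$ be parabolic. By Theorem \ref{wang}, $w_0=1$ is such a point. Take $k$ as in Lemma \ref{levin}. For each fixed point of $f^k$, the function $1/(\rho-1)$ is holomorphic on $\HH$ and satisfies \eqref{index}. So its absolute value at $\psi((1-\delta)w_0)$ is at most $C\log(1/\delta)$. By Lemma \ref{levin},
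$$|\psi((1-\delta)w_0)-\psi(w_0)|\ge\e\log^{-\kappa}(1/\delta),$$
where $\kappa=2$ if the parabolic cycle has multiplier $1$, and $\kappa=1$ otherwise. This proves the second half of Theorem \ref{main}(3). Part 2 follows from the next lemma.

\begin{lem}
For $p\ge2$, some Type-A component has a boundary map with a parabolic fixed point of multiplier $\ne1$.
\end{lem}

\begin{proof}
Take the polynomial $z^3+\tau$ whose critical point has period $p$ and whose basins meet at a fixed point $\alpha$ with rotation number $1/p$. It lies in a Type-A component $\HH$. Throughout $\HH$, exactly one cycle of $p$ external rays lands at $\alpha$. These rays bound regions $S_i\supset U_i$, and both critical values lie in $S_1$. Let $\lambda_0=\psi(1)$, and let $\alpha_0$ be a limit of $\alpha$ at $\lambda_0$. The internal ray of angle $0$ in $U_0$ lands at a parabolic point $z_0$, which is a multiple fixed point of $f^p$.

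Suppose that $\alpha_0$ is repelling. Periodic rays land there and are stable, so the same $p$ rays and regions exist at $\lambda_0$. After truncation and thickening, $f^p:f^{-1}(S_1)\to S_0$ is polynomial-like of degree $3$. Its filled Julia set contains $\overline{U_0}$ and $\alpha_0$. Then $c$, $\alpha_0$ and $z_0$ give at least four fixed points with multiplicity, which is impossible.

So $\alpha_0$ is indifferent. There is only one free critical point, so $\alpha_0=z_0$. The $p$ internal rays of angle $0$ land there and are permuted cyclically. Hence the multiplier is not $1$.
\end{proof}

\section{Capture component}

For Type D, the map $\psi$ is a bounded algebraic function, so it is H\"older continuous. The next result completes the proof of Theorem \ref{main}.

\begin{thm}
If $\HH$ has Type C, then $\psi$ is H\"older continuous.
\end{thm}

\begin{proof}
We work near a point $\lambda_0\in\partial\HH$. Recall that $f^l(\omega)\in U$ on $\HH$.

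\emph{Case 1. $\lambda_0$ is not on the boundary of a Type-A or B component.} There are finitely many such components. So, as in \cite[Lemma 7.2]{W}, the B\"ottcher coordinates define a holomorphic motion $h$ of $\overline U$ near $\lambda_0$. Base it at a parameter in $\HH$, and put $\chi(\lambda)=h_\lambda^{-1}(f_\lambda^l(\omega))$. Then $\chi\circ\psi$ is the inverse B\"ottcher map of a hyperbolic polynomial, so it is H\"older. Since $\chi$ is quasiregular and nonconstant, connected sets $S$ near $\lambda_0$ satisfy $\diam S\le C(\diam\chi(S))^\e$. So $\psi$ is H\"older near $\psi^{-1}(\lambda_0)$.

\emph{Case 2. $\lambda_0$ is on such a boundary and is parabolic.} We show that this cannot happen. Let $\lambda\in\HH$ tend to $\lambda_0$, and use the notation of Section 4 at level $0$. Then $N\to\infty$. Let $y=g^k(\omega)$ be the last $g$-iterate of $\omega$ outside $\A$, so that $k<l$. The pieces $V_0$ and $V_1$ meet the same basins, so $g(V_1\cap\A)=V_0\cap\A$. Hence $g(y)=g(y')$ for some $y'\in\A$. It follows that $k\ge1$ and
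$$2^{k-1}\zeta_*=\zeta(y)=\zeta(y')+\pi i.$$
The proof of \eqref{slope} applies to the whole sector containing $y'$, with $\ell$ bounded. So along a subsequence, $\zeta(y')$ tends nontangentially to a periodic angle. Then $\zeta_*$ tends nontangentially to a strictly preperiodic angle, and $\xi$ tends to a Misiurewicz parameter \cite{DH1}. But straightening is continuous \cite{DH2}, so $\xi$ tends to a parabolic parameter. This is a contradiction.

\emph{Case 3. $\lambda_0$ is on such a boundary and is not parabolic.} Choose $Y_1$ as in Section 3 with $k\ge l$, so that all return times to $Y_1$ exceed $l$. Let $\lambda_*\in\HH$ be near $\lambda_0$, with $\omega\notin E_n$. We claim that
\begin{equation}\label{expo}
\diam D_n\le Ce^{-\e n}.
\end{equation}
Suppose that $Z_1$ is defined and has depth $d_1\le n$. Then $Z_1\cap\A=\emptyset$. Otherwise $g_1$ would map a sector of $Z_1$ onto the only sector of $Y_1$. That sector contains $g_1(\omega)$, whose only preimage in $Z_1$ is $\omega\notin\A$. So the critical orbit never returns to $Z_1$, and both $(a_0,d_1)$ and $(d_1,n)$ are windows. If $Z_1$ is not defined by depth $n$, put $d_1=n$.

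Let $(a,b)$ be one of these windows, with $b\ge Ca$. If it contains a stay of length at least $b/4$, then $\diam D_b\le Ce^{-\e b}$ by Lemma \ref{stay}, whose proof does not use genericity. Suppose that it does not. Consider a time $k\in(a,b-a)$ outside all stays, followed by a stay of length $X\ge0$. The annulus $P_0(z_k)\setminus P_{k_*+X}(z_k)$ has modulus at least $\e(1+X)$.

This annulus pulls back to time $1$ with degree at most $2^{a_0+1}$. Indeed, once a pullback lies in $Y_1$, all earlier pullbacks in $Y_1$ lie in noncentral return domains. The depth ranges of these annuli have bounded overlap, and the numbers $1+X$ add up to at least $b/2$. So $m(a,b)\ge\e b$, and Lemma \ref{transfer} again gives $\diam D_b\le Ce^{-\e b}$. Now \eqref{expo} follows from the second window if $n\ge Cd_1$, and from the first one otherwise.

If $s$ is irrational and $1-r\le\e2^{-n/p}$, then $\omega\notin E_n$ at $\psi(re^{2\pi is})$. So this tail of the parameter ray lies in a single $D_n$. By \eqref{expo}, $\dist(\psi(w),\partial\HH)\le C(1-|w|)^\e$ near $\psi^{-1}(\lambda_0)$. Koebe's theorem gives $|\psi'(w)|\le C(1-|w|)^{\e-1}$, so $\psi$ is H\"older there.
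\end{proof}

\end{document}
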